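\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\emk}{\mathcal{E}_{m,k}}
\newcommand{\parts}{\vec{\sigma}}
\newcommand{\admat}{\mathbf{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{The minor extremal function with a linear error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(H)$ be the infimum of the values of $e(G)/|G|$ that force an $H$ minor in $G$, and let $\gamma(H)$ be the parameter of Myers and Thomason. We prove that every graph $H$ with $t$ vertices satisfies $c(H)\leq\alpha\gamma(H)t\sqrt{\log t}+O(t)$, where $\alpha=0.319\dotsc$. This removes all structural hypotheses from a theorem of Wales and replaces its multiplicative error by an additive one of optimal order. The bound is always attained to within $\alpha t\sqrt{\log\log t}+O(t)$, and this too is best possible. We deduce that $c(K_{s,t})=2\alpha\sqrt{st\log t}+O(t)$ for all $s\leq t$, and that $c(K_t)=\alpha t\sqrt{\log t}+\Theta(t)$.
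\end{abstract}

\maketitle

\section{Introduction}

For vertex sets $A,B$ in a graph $G$, write $A\sim B$ if some edge has one end in $A$ and the other in $B$. A \textsl{model} of a graph $H$ in $G$ is a family $(B_v)_{v\in V(H)}$ of disjoint non-empty connected vertex sets with $B_u\sim B_v$ whenever $uv\in E(H)$. When a model exists, $H$ is a \textsl{minor} of $G$ and we write $G\succ H$. Our subject is the extremal function
\[c(H)=\inf\{c: e(G)/|G|\geq c\implies G\succ H\},\]
which is finite by a theorem of Mader \cite{Mader67}. Logarithms are natural, and implicit constants are absolute unless a subscript says otherwise.

Kostochka \cite{Kostochka} and Thomason \cite{Thomason84} found the order of magnitude of $c(K_t)$. Thomason \cite{Thomason01} went on to prove $c(K_t)=(\alpha+o(1))t\sqrt{\log t}$, with the following constant.

\begin{dfn}\label{D:alpha}
Let $\alpha=\max_{0<p<1}p/\bigl(2\sqrt{\log(1/(1-p))}\bigr)=0.319\dotsc$, and let $p_0=0.715\dotsc$ be the maximiser.
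\end{dfn}

For a general graph $H$, the sets of an economical model have different sizes. Myers and Thomason \cite{MT} measured this with a parameter $\gamma(H)$, which we use in a rescaled form.

\begin{dfn}\label{D:W}
Let $H$ have $t$ vertices and let $M\geq1$. A weighting $w:V(H)\to\mathbb{R}_{\geq0}$ is \textsl{$M$-admissible} if
\[\sum_{uv\in E(H)}e^{-w(u)w(v)}\leq Mt,\]
and \textsl{admissible} if it is $1$-admissible. Let $W_M(H)$ be the least total weight $\sum_vw(v)$ of an $M$-admissible weighting, and put $W(H)=W_1(H)$. In the notation of \cite{MT}, $W(H)=\gamma(H)t\sqrt{\log t}$.
\end{dfn}

\begin{theorem}[{\cite[Theorem 2.2]{MT}}]\label{T:MT}
If $H$ has $t$ vertices, then $c(H)=\alpha W(H)+o(t\sqrt{\log t})$.
\end{theorem}

The error here hides the main term whenever $\gamma(H)=o(1)$, for instance when $H$ has $t^{1+o(1)}$ edges or is a very unbalanced bipartite graph. For graphs with $td$ edges, Thomason and Wales \cite{TW} proved $c(H)\leq(\alpha+o_d(1))t\sqrt{\log d}$, which matches a lower bound of Norin, Reed, Thomason and Wood \cite{NRTW} for almost all such graphs. Their bound corresponds to a constant weighting. Wales \cite{Wales} extended it to weightings with a bounded number of values, and his theorem reads as follows in our notation.

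\begin{theorem}[{\cite[Theorem 3.7]{Wales}}]\label{T:Wales}
For all $\epsilon>0$ and $r\geq1$ there is a constant $C(\epsilon,r)$ with the following property. Let $H$ have $t$ vertices and average degree above $C(\epsilon,r)$. If $H$ has an admissible weighting that takes at most $r$ values and has total weight $\omega\geq C(\epsilon,r)t$, then $c(H)\leq(\alpha+\epsilon)\omega$.
\end{theorem}

Wales showed that this is asymptotically tight for almost all graphs with a given block structure. He also proved that $c(K_{ft/\log t,t})=(2\alpha+o(1))t\sqrt f$ when $f\to\infty$ and $f\leq\log t$. For $f\to0$ the answer is $(\frac12+o(1))t$, by K\"uhn and Osthus \cite{KO}.

Our main result holds for all graphs and all weightings, and loses no factor in the main term.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that every graph $H$ with $t\geq2$ vertices satisfies
\[c(H)\leq\alpha W(H)+Ct.\]
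\end{theorem}

Thus Theorem~\ref{T:Wales} holds with $C(\epsilon,r)=C/\epsilon$, whatever the value of $r$. An example in Section~\ref{S:param} shows that restricting to any fixed $r$ can cost an arbitrarily large factor. The error term is an improvement even for constant weightings: we get $c(H)\leq\alpha t\sqrt{\log d}+Ct$ whenever $H$ has $td\geq t$ edges.

In the other direction, we keep track of the errors in the random graph argument of \cite{BCE,MT}.

\begin{theorem}\label{T:lower}
Every graph $H$ with $t\geq3$ vertices satisfies
\[c(H)\geq\alpha W_{\log t}(H)-2t\geq\alpha W(H)-\alpha t\sqrt{\log\log t}-2t.\]
\end{theorem}

The two theorems reduce the error in Theorem~\ref{T:MT} to $O(t\sqrt{\log\log t})$, and neither of their error terms can be improved beyond the constant in front of $t$. For Theorem~\ref{T:lower} this is shown by hypercubes. They have $W(H)\geq t\sqrt{\log\log t}-O(t)$, by \eqref{eq:regular} below, whereas Hendrey, Norin and Wood \cite{HNW} proved that they have $c(H)=O(t)$. For Theorem~\ref{T:main} it is shown by complete graphs, where we find the order of the second term in Thomason's theorem.

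\begin{theorem}\label{T:complete}
For all sufficiently large $t$, we have $t/3\leq c(K_t)-\alpha t\sqrt{\log t}\leq Ct$.
\end{theorem}

For complete bipartite graphs we obtain one formula for all part sizes. Let $K^*_{s,t}$ be $K_{s,t}$ with the class of size $s$ made into a clique.

\begin{cor}\label{C:bip}
For all $1\leq s\leq t$, both $c(K_{s,t})$ and $c(K^*_{s,t})$ equal $2\alpha\sqrt{st\log t}+O(t)$. In particular, $c(K_{ft/\log t,t})=(2\alpha\sqrt f+O(1))t$.
\end{cor}

Finally we consider typical sparse graphs, where the error should not involve $\log\log t$. The following classes were introduced in \cite{Wales}.

\begin{dfn}
Let $\parts=(\sigma_1,\dotsc,\sigma_r)$ have positive entries with sum $1$, and let $\admat=(D_{ij})$ be a symmetric $r\times r$ matrix with entries in $[-\infty,1]$. Put
\[\gamma(\parts,\admat)=\min\Bigl\{\sum_i\sigma_i\beta_i:\ \beta_i\geq0\text{ and }\beta_i\beta_j\geq D_{ij}\text{ for all }i,j\Bigr\}.\]
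Fix a partition $P_1,\dotsc,P_r$ of $[t]$ with each $|P_i|$ within $1$ of $\sigma_it$. The class $\mathcal D(\parts,\admat)(t,d)$ consists of the graphs on $[t]$ that have exactly $\floor{td^{D_{ij}}}$ edges between $P_i$ and $P_j$ (inside $P_i$, if $i=j$) for all $i,j$.
\end{dfn}

\begin{theorem}\label{T:blocks}
Let $\epsilon>0$, let every $\sigma_i\geq\epsilon$, and let $t>d$ with $d$ sufficiently large in terms of $\epsilon$. Every $H\in\mathcal D(\parts,\admat)(t,d)$ satisfies
\[c(H)\leq\alpha\gamma(\parts,\admat)t\sqrt{\log d}+O_\epsilon(t),\]
and all but a proportion at most $e^{-t}$ of them satisfy
\[c(H)\geq\alpha\gamma(\parts,\admat)t\sqrt{\log d}-O_\epsilon(t\sqrt{\log\log d}).\]
If no entry of $\admat$ lies in $(0,\epsilon)$, the second error term is also $O_\epsilon(t)$.
\end{theorem}

So for fixed $\parts$ and $\admat$ the error is linear in $t$, where \cite[Theorems 1.12 and 1.13]{Wales} give $o(t\sqrt{\log d})$. We can also dispense with blocks altogether.

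\begin{theorem}\label{T:inhom}
Let $d$ be sufficiently large. Let $H$ be a random graph on $t\geq2$ vertices whose edges appear independently, with arbitrary probabilities not exceeding $d/t$. With probability at least $1-2e^{-t}$, we have $c(H)=\alpha W(H)+O(t\sqrt{\log\log d})$.
\end{theorem}

Section~\ref{S:param} collects facts about $W$. Theorem~\ref{T:main} is proved in Sections~\ref{S:reduce}--\ref{S:connect}, and the remaining results in Sections~\ref{S:random} and~\ref{S:lower}.

\section{The parameters $W$ and $W_M$}\label{S:param}

It is convenient to extend Definition~\ref{D:W} to an array $\pi=(\pi_{uv})$ of numbers in $[0,1]$, indexed by the unordered pairs of a $t$-set. A weighting is then $M$-admissible if $\sum_{uv}\pi_{uv}e^{-w(u)w(v)}\leq Mt$, and $W_M(\pi)$ and $W(\pi)$ are defined as before. Graphs correspond to $0$--$1$ arrays.

\begin{lemma}\label{L:shift}
We have $W_M(\pi)\leq W(\pi)\leq W_M(\pi)+t\sqrt{\log M}$. If $\sum_{uv}\pi_{uv}\leq td$ with $d\geq1$, then $W(\pi)\leq t\sqrt{\log d}$. In particular $W(\pi)\leq t\sqrt{\log t}$ always.
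\end{lemma}

\begin{proof}
Adding $\sqrt{\log M}$ to every weight increases each product $w(u)w(v)$ by at least $\log M$. For the second statement, use the constant weighting $\sqrt{\log d}$.
\end{proof}

For lower bounds on $W_M$ we need to replace weights by their averages.

\begin{lemma}\label{L:average}
Let $\xi,\zeta$ be non-negative random variables, possibly dependent, with finite means $x,y$. Then $\EE\,e^{-\xi\zeta}\geq\exp\bigl(-(\sqrt{xy}+1)^2\bigr)$.
\end{lemma}

\begin{proof}
The function $g(z)=e^{-(z+1)^2}$ is convex and decreasing for $z\geq0$. The inequalities of Jensen and Cauchy--Schwarz give
\[\EE\,e^{-\xi\zeta}\geq\EE\,g(\sqrt{\xi\zeta})\geq g(\EE\sqrt{\xi\zeta})\geq g(\sqrt{xy}).\qedhere\]
\end{proof}

\subsection*{Examples}

First let $H$ be regular, with $t$ vertices and $td$ edges, where $d\geq M$. Applying Lemma~\ref{L:average} to the weights at the two ends of a random oriented edge gives
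\begin{equation}\label{eq:regular}
W_M(H)\geq t\sqrt{\log(d/M)}-t.
\end{equation}

Next let $s\leq t$. In $K^*_{s,t}$, put weight $\sqrt{(t/s)\log t}$ on the class of size $s$ and $\sqrt{(s/t)\log t}$ on the other class. There are at most $t(s+t)$ edges, and each contributes at most $1/t$ to the sum in Definition~\ref{D:W}. Hence
\begin{equation}\label{eq:bipupper}
W(K^*_{s,t})\leq2\sqrt{st\log t}.
\end{equation}
Conversely, suppose an $M$-admissible weighting of $K_{s,t}$ has averages $x$ and $y$ on the two classes. Lemma~\ref{L:average} gives $st\exp(-(\sqrt{xy}+1)^2)\leq2Mt$. Since $sx+ty\geq2\sqrt{stxy}$, we get
\begin{equation}\label{eq:biplower}
W_M(K_{s,t})\geq2\sqrt{st}\,\bigl(\sqrt{\log(s/2M)}-1\bigr)\qquad\text{if }s\geq2M.
\end{equation}

Our last example separates Theorem~\ref{T:main} from Theorem~\ref{T:Wales}. Fix integers $r\geq1$ and $\Lambda\geq2$, and let $t$ be a large multiple of $2\Lambda^{2r+2}$. For $1\leq j\leq r+1$, take a regular graph $H_j$ of order $t\Lambda^{-2j}$ and degree $\floor{\exp(\Lambda^{4j})}$. Let $H$ be their disjoint union, padded to order $t$ with isolated vertices. Putting weight $\Lambda^{2j}$ on $H_j$ shows that $W(H)\leq(r+1)t$, so $c(H)=O(rt)$ by Theorem~\ref{T:main}.

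An admissible weighting with at most $r$ values misses the interval $(\Lambda^{2j-1},\Lambda^{2j+1})$ for some $j$. If fewer than a quarter of the vertices of $H_j$ had weight at least $\Lambda^{2j+1}$, then the edges among its other vertices would contribute at least
\[\tfrac14t\Lambda^{-2j}\floor{\exp(\Lambda^{4j})}\exp(-\Lambda^{4j-2})>t.\]
So the total weight is at least $\Lambda t/4$, and $\Lambda$ is arbitrary.

\section{Reducing the upper bound}\label{S:reduce}

Here we reduce Theorem~\ref{T:main} to a single embedding theorem. Following \cite{Thomason01,TW,Wales}, we first pass to a minor-minimal graph. For $m>1$ and $0\leq k\leq m/2$, let $\emk$ be the class of graphs $G$ with $|G|\geq m$ and $e(G)>m|G|-mk$.

\begin{lemma}[{\cite[Lemma 1.5]{TW}}]\label{L:minimal}
Suppose $G$ lies in $\emk$ and no proper minor of $G$ does. Then $e(G)\leq m|G|-mk+1$, $\delta(G)>m$, $\kappa(G)>k$, and each edge of $G$ lies in more than $m-1$ triangles.
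\end{lemma}

\subsection{The dense case}

Write $e(U)$ for the number of edges inside a vertex set $U$, and put $K=10^{10}$. We make no attempt to optimise constants.

\begin{theorem}\label{T:embed}
Let $H$ have $t\geq2$ vertices and let $G$ be $Kt$-connected. Let $U\subseteq V(G)$ satisfy $Kt\leq|U|\leq e^{20t}$ and $\delta(G[U])\geq|U|/40$. Then $G\succ H$ provided that
\[\textup{(a)}\quad e(U)\geq(\alpha W(H)+Kt)|U|\qquad\text{or}\qquad\textup{(b)}\quad e(U)\geq W(H)^2.\]
\end{theorem}

The corresponding results in \cite{Thomason01,TW,Wales} ask that $G[U]$ have connectivity proportional to $|U|$. Here the connectivity is only linear in $t$, which allows us to take $k=O(t)$ in Lemma~\ref{L:minimal}. It is also required only of $G$, so $G[U]$ may be disconnected.

\subsection{The sparse case}

This last freedom makes the sparse case short. Earlier proofs divide $H$ into pieces and embed them in separate neighbourhoods. We apply Theorem~\ref{T:embed} once, to a union of neighbourhoods.

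\begin{lemma}\label{L:sparse}
Let $G$ be as in Lemma~\ref{L:minimal}, with $k\geq1$ and $|G|>40m$. Then there is a set $U$ with $20m\leq|U|\leq40m$ and $\delta(G[U])\geq m$.
\end{lemma}

\begin{proof}
Since $e(G)\leq m|G|$, more than $20m$ vertices have degree at most $4m$. Add their closed neighbourhoods to $U$ one at a time, stopping as soon as $|U|\geq20m$. Then $|U|\leq24m+1$. By the degree and triangle conditions, each closed neighbourhood induces a graph of minimum degree at least $m$, and hence so does $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
Let $k=Kt$ and $m=\ceil{\alpha W(H)}+2k$. We show that $c(H)\leq m$. A graph with $e(G)/|G|\geq m$ belongs to $\emk$, so it suffices to find $H$ in a minor-minimal member $G$ of $\emk$. Such a graph is $Kt$-connected. Note that $m\geq Kt$, and that $40m\leq10^{12}t^2\leq e^{20t}$ by Lemma~\ref{L:shift}.

If $|G|\leq40m$, take $U=V(G)$. Then $\delta(G)\geq|U|/40$ and $e(U)\geq(m-k)|U|$, so Theorem~\ref{T:embed}(a) applies. Otherwise take $U$ from Lemma~\ref{L:sparse}. Then $\delta(G[U])\geq|U|/40$ and
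\[e(U)\geq10m^2\geq10\alpha^2W(H)^2\geq W(H)^2,\]
so Theorem~\ref{T:embed}(b) applies.
\end{proof}

\section{Almost compatible families}\label{S:compatible}

In this section we find disjoint sets that form a model of $H$ apart from $O(t)$ defects. As in \cite{Thomason01,TW,Wales}, we start from random sets. Those papers stratify the vertices by degree and discard the sets that behave badly, which is too expensive here. We sample uniformly and keep every set. Each set receives a score, of bounded expectation, that records how badly it behaves. It is then repaired with a number of extra vertices that is logarithmic in its score.

\subsection{Two random sets}

We shall often use Maclaurin's inequality in the following form. If $B$ is a uniformly random $b$-subset of a finite set $\Omega$ and $g:\Omega\to\mathbb R_{\geq0}$, then
\begin{equation}\label{eq:maclaurin}
\EE\prod_{x\in B}g(x)\leq\Bigl(\frac1{|\Omega|}\sum_{x\in\Omega}g(x)\Bigr)^b.
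\end{equation}

Fix a vertex set $X$ in a graph. For $x\in X$, let $d_X(x)$ be its number of neighbours in $X$, and put $q_x=1-d_X(x)/|X|>0$. The average of the $q_x$ is $q=1-2e(X)/|X|^2$. For a non-empty proper subset $A$ of $X$, define
\[Y(A)=\prod_{x\in A}\frac{q_x}{q},\qquad Z(A)=\frac1{|X\setminus A|}\sum_{x\in X\setminus A,\ \{x\}\nsim A}q_x^{-|A|}.\]

\begin{lemma}\label{L:pair}
Let $(A,B)$ be a uniformly random pair of disjoint subsets of $X$ of sizes $a,b\geq1$. Then $\EE\,Y(A)\leq1$, $\EE\,Z(A)\leq1$, and
\[\EE\bigl[\mathbf 1_{A\nsim B}\,Y(B)^{-a}\bigm|A\bigr]\leq q^{ab}Z(A)^b.\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:maclaurin} with $g(x)=q_x/q$. For the second, a vertex $x$ lies outside $A$ with probability $(|X|-a)/|X|$. Given this, it has no neighbour in $A$ with probability at most $(1-d_X(x)/(|X|-1))^a\leq q_x^a$. So each $x$ contributes at most $1/|X|$ to $\EE\,Z(A)$.

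For the last bound, fix $A$ and let $g(x)=\mathbf 1_{\{x\}\nsim A}\,q_x^{-a}$ on $\Omega=X\setminus A$. The average of $g$ is $Z(A)$, and $\mathbf 1_{A\nsim B}\,Y(B)^{-a}=q^{ab}\prod_{x\in B}g(x)$. Now apply \eqref{eq:maclaurin}.
\end{proof}

\subsection{Building and repairing the family}

The extra vertices come from a set $R$ of size $O(t)$, which we call the \textsl{reservoir}.

\begin{theorem}\label{T:family}
Let $H$ have $t\geq2$ vertices. Let $X$ and $R$ be disjoint vertex sets in a graph $G$, with $|X|>t$ and $|R|=2\cdot10^6t$. Suppose every vertex of $X\cup R$ has at least $|X|/100$ neighbours in $X$ and at least $|R|/100$ in $R$. With $q=1-2e(X)/|X|^2$, suppose also that
\begin{equation}\label{eq:room}
(|X|-t)\sqrt{\log(1/q)}\geq W(H).
\end{equation}
Then there are disjoint non-empty sets $B_v\subseteq X\cup R$, for $v\in V(H)$, such that
\begin{enumerate}
\item together they contain at most $6400t$ vertices of $R$;
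\item the graphs $G[B_v]$ have at most $6800t$ components in total;
\item $B_u\nsim B_v$ for at most $4t$ edges $uv$ of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an admissible weighting $w$ of total weight $W(H)$, and let $k_v=\floor{w(v)/\sqrt{\log(1/q)}}+1$. Then $\sum_vk_v\leq|X|$ by \eqref{eq:room}, and $\sum_{uv\in E(H)}q^{k_uk_v}\leq t$.

\textit{Step 1: random sets.} Choose disjoint sets $A_v\subseteq X$ with $|A_v|=k_v$ uniformly at random. For any vertex set $A$, let $\rho(A)$ be the proportion of vertices of $R$ that have no neighbour in $A$. Put $\theta=199/200$, and define the \textsl{score}
\[T_v=1+Y(A_v)+Z(A_v)+\theta^{-k_v}\rho(A_v).\]
By \eqref{eq:maclaurin}, $\EE\,\rho(A_v)\leq0.99^{k_v}\leq\theta^{k_v}$. With Lemma~\ref{L:pair}, this gives $\EE\,T_v\leq4$. Since $T_u\geq Z(A_u)$ and $T_v\geq Y(A_v)$, and $T_u$ is determined by $A_u$, the same lemma gives
\[\EE\bigl[\mathbf 1_{A_u\nsim A_v}\,T_u^{-k_v}T_v^{-k_u}\bigr]\leq q^{k_uk_v}\qquad(u\neq v).\]

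Let $c_v$ be the number of components of $G[A_v]$. List $A_v$ in random order. Every component contains a vertex with no earlier neighbour, and the $(i+1)$th vertex has this property with probability at most $0.99^i$. Hence $\EE\,c_v\leq100$.

By Markov's inequality, each of the following fails with probability at most $1/4$:
\begin{equation}\label{eq:outcome}
\sum_vT_v\leq16t,\qquad\sum_vc_v\leq400t,\qquad\sum_{uv\in E(H),\ A_u\nsim A_v}T_u^{-k_v}T_v^{-k_u}\leq4t.
\end{equation}
Fix sets $A_v$ for which all three hold.

Let $r_v=\ceil{200\log(2T_v)}$, so that $r_v\leq200T_v$ and $\theta^{r_v}\leq1/(2T_v)$. In each of the next two steps, we add $r_v$ unused vertices of $R$ to the set belonging to $v$. This uses at most $400\sum_vT_v\leq6400t$ vertices, which gives (1). Each added vertex creates at most one component, which gives (2). As $6400t\leq|R|/200$, every vertex of $R$ has at least $|R|/200$ unused neighbours in $R$ at all times.

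\textit{Step 2: greedy repair.} A uniformly random unused vertex is adjacent to any given vertex of $R$ with probability at least $1/200$. So for every set $A$ there is an unused vertex $x$ with $\rho(A\cup\{x\})\leq\theta\rho(A)$. For each $v$ in turn, add $r_v$ vertices to $A_v$ in this way. The resulting set $A_v'$ satisfies
\[\rho(A_v')\leq\theta^{r_v}\rho(A_v)\leq\theta^{r_v}T_v\theta^{k_v}\leq\theta^{k_v}/2.\]

\textit{Step 3: random repair.} For each $u$ in turn, form $B_u$ by adding $r_u$ vertices to $A_u'$, each chosen uniformly from the currently unused vertices of $R$. There are always at least $|R|/2$ choices. So, whatever has happened earlier, a new vertex has no neighbour in a given set $A_v'$ with probability at most $2\rho(A'_v)\leq\theta^{k_v}$.

If $B_u\nsim B_v$, then none of the $r_u$ new vertices of $B_u$ has a neighbour in $A'_v$, and none of the $r_v$ new vertices of $B_v$ has a neighbour in $A'_u$. Therefore
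\[\PP(B_u\nsim B_v)\leq\theta^{r_uk_v+r_vk_u}\leq T_u^{-k_v}T_v^{-k_u}.\]
This probability is zero when $A_u\sim A_v$. By \eqref{eq:outcome}, the expected number of edges $uv$ of $H$ with $B_u\nsim B_v$ is at most $4t$, so some outcome satisfies (3).
\end{proof}

\section{Connectors and the reservoir}\label{S:connect}

To remove the remaining defects, we set aside for each $v\in V(H)$ a connected set that dominates nearly all of $U$. These sets and the reservoir take the place of the connector and projector of \cite{Thomason01,TW}, but use only $O(t)$ vertices of $U$. Nearly dominating connected sets also underlie the proof in \cite{AKS}.

We need two known results. Thomas and Wollan \cite{ThW} proved that in a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by $\ell$ disjoint paths. Mader \cite{Mader72} proved that, for an integer $k\geq1$, a graph of average degree at least $4k$ has a $(k+1)$-connected subgraph (see \cite[Theorem 1.4.3]{Diestel}).

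The next lemma uses the familiar principle that a shortest system of paths spans a sparse graph; see \cite[Section 6]{PW} and the work of Postle cited there.

\begin{lemma}\label{L:linkage}
Let $G$ be $10\ell$-connected, and let $U\neq\emptyset$ satisfy $\delta(G[U])\geq|U|/40$. Then any $\ell$ disjoint pairs of vertices can be joined by disjoint paths that together contain at most $1600\ell$ vertices of $U$.
\end{lemma}

\begin{proof}
Choose disjoint paths joining the pairs so that the set $P$ of their vertices is as small as possible. A vertex outside $P$ has at most three neighbours on each path, since otherwise it provides a shortcut.

Suppose $G[P]$ has a $(10\ell+1)$-connected subgraph $J$. On each path that meets $J$, let $a_i$ and $b_i$ be the first and last vertices in $J$, and let $z$ be a vertex of $J$ different from all of these. Say that $a_i=b_i$ for exactly $j$ paths. Deleting $z$ and these $j$ vertices from $J$ leaves a $(10\ell-j)$-connected graph. In it we can join the other pairs $a_i,b_i$, of which there are at most $\ell-j$, by disjoint paths. Substituting these for the old $a_i$--$b_i$ segments gives a system of paths inside $P\setminus\{z\}$, a contradiction.

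Mader's theorem now gives $2e(P\cap U)\leq40\ell|P\cap U|$. Summing the degrees in $G[U]$ of the vertices of $P\cap U$, we find
\[|P\cap U|\,|U|/40\leq40\ell|P\cap U|+3\ell|U\setminus P|\leq40\ell|U|.\qedhere\]
\end{proof}

\begin{lemma}\label{L:connectors}
Let $G$ be $Kt$-connected, and let $U$ be a set of $n\geq Kt$ vertices with $\delta(G[U])\geq n/40$. Then $G$ has disjoint connected sets $S_1,\dotsc,S_t$, with union $S$, such that $|S\cap U|\leq8\cdot10^5t$ and each of the sets
\[N(x,v)=\{y\in U\setminus S:\ xy\in E(G)\text{ and }\{y\}\sim S_v\}\qquad(x\in U,\ v\in[t])\]
has at least $n/80$ elements.
\end{lemma}

\begin{proof}
We choose disjoint sets $D_1,\dotsc,D_t\subseteq U$ of size $500$, one after another. At each stage every vertex of $U$ has at least $n/80$ unchosen neighbours in $U$. For a random $500$-set of unchosen vertices, the expected number of vertices of $U$ with no neighbour in it is thus at most $(79/80)^{500}n<n/160$. So we may choose each $D_v$ so that all but $n/160$ vertices of $U$ have a neighbour in it.

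Next, greedily give the vertices $x\in\bigcup_vD_v$ distinct neighbours $x'\in U\setminus\bigcup_vD_v$. For each set $D_v=\{x_1,\dotsc,x_{500}\}$, form the pairs $\{x_i',x_{i+1}\}$, with indices modulo $500$. Apply Lemma~\ref{L:linkage} to all $500t$ pairs, and let $S_v$ be the union of the $500$ paths belonging to $D_v$. The edges $x_ix_i'$ make $S_v$ connected, and $|S\cap U|\leq8\cdot10^5t\leq n/160$. As $D_v\subseteq S_v$, we have $|N(x,v)|\geq n/40-n/160-n/160=n/80$.
\end{proof}

We can now finish the proof of the upper bound.

\begin{proof}[Proof of Theorem~\ref{T:embed}]
Let $n=|U|$ and $V(H)=[t]$, and take the sets $S_v$ from Lemma~\ref{L:connectors}. Choose $R\subseteq U\setminus S$ of size $2\cdot10^6t$ uniformly at random. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, a given set $N(x,v)$ has fewer than $|R|/100$ elements in $R$ with probability at most $\exp(-2|R|/400^2)=e^{-25t}$. There are at most $te^{20t}$ such sets, so we can fix $R$ with
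\begin{equation}\label{eq:reservoir}
|N(x,v)\cap R|\geq|R|/100=20000t\qquad\text{for all }x\in U,\ v\in[t].
\end{equation}
Let $X=U\setminus(S\cup R)$. Then $|U\setminus X|\leq3\cdot10^6t\leq n/1000$, so every vertex of $U$ has at least $|X|/100$ neighbours in $X$. Also $e(X)\geq e(U)-3\cdot10^6tn$.

We check \eqref{eq:room}, writing $p=1-q=2e(X)/|X|^2$. In case (a) we use $\sqrt{\log(1/q)}\geq p/(2\alpha)$, which holds by Definition~\ref{D:alpha}. It gives
\[\alpha(|X|-t)\sqrt{\log(1/q)}\geq\frac{e(X)}{|X|}-\frac t2\geq\frac{e(U)}n-3\cdot10^6t-\frac t2\geq\alpha W(H).\]
In case (b) we use $\log(1/q)\geq p$. Since $e(U)\geq n^2/80$, we have $e(X)\geq0.9e(U)$, and so
\[(|X|-t)\sqrt{\log(1/q)}\geq0.9|X|\sqrt p=0.9\sqrt{2e(X)}\geq0.9\sqrt{1.8}\,W(H)\geq W(H).\]

Theorem~\ref{T:family} therefore provides sets $B_v\subseteq X\cup R$. For each $v$ and each component of $G[B_v]$, pick a vertex $x$ of that component, and assign to $v$ an unused vertex of $N(x,v)\cap R$. For each edge $uv$ of $H$ with $B_u\nsim B_v$, pick $x\in B_u$, and again assign to $v$ an unused vertex of $N(x,v)\cap R$. In all we use at most $6400t+6800t+4t<20000t$ vertices of $R$, so \eqref{eq:reservoir} guarantees that every choice can be made.

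Let $V_v$ consist of $S_v$, $B_v$ and the vertices assigned to $v$. These sets are disjoint and connected, and $V_u\sim V_v$ for every $uv\in E(H)$. They form a model of $H$.
\end{proof}

\section{Non-adjacent pairs in random graphs}\label{S:random}

Our lower bounds come from the random graph $G(N,p)$ and its blowups. In this section $0<p<1$ and $q=1-p$. By Chebyshev's inequality, $G=G(N,p)$ satisfies
\begin{equation}\label{eq:density}
e(G)/N\geq pN/2-2
\end{equation}
with probability at least $7/8$. We shall count families of sets by means of
\begin{equation}\label{eq:count}
\sum_{B_1,\dotsc,B_s\subseteq[N]}N^{-\sum_i|B_i|}=(1+1/N)^{Ns}\leq e^s.
\end{equation}

\begin{dfn}
Let $\phi=(\phi_{ij})_{1\leq i<j\leq s}$ have entries in $[0,1]$. A graph on $N$ vertices is \textsl{$\phi$-typical} if, for every $I\subseteq[s]$ and all disjoint non-empty vertex sets $(B_i)_{i\in I}$,
\begin{equation}\label{eq:typical}
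\sum_{i<j,\ B_i\nsim B_j}\phi_{ij}\geq\frac12\sum_{i<j}\phi_{ij}q^{|B_i||B_j|}-\log N\sum_i|B_i|-2s,
\end{equation}
where the indices range over $I$. If $\phi$ is the $0$--$1$ array of a graph $H$, we say \textsl{$H$-typical}.
\end{dfn}

\begin{lemma}\label{L:typical}
The graph $G(N,p)$ is $\phi$-typical with probability at least $1-e^{-s}$. In particular, some $\phi$-typical graph on $N$ vertices satisfies \eqref{eq:density}.
\end{lemma}

\begin{proof}
Fix the sets $B_i$, and let $\Sigma$ be the left side of \eqref{eq:typical}. The events $B_i\nsim B_j$ are independent, with probabilities $q^{|B_i||B_j|}$. Since $1-e^{-z}\geq z/2$ on $[0,1]$, we have
\[\EE\,e^{-\Sigma}\leq\exp\Bigl(-\frac12\sum_{i<j}\phi_{ij}q^{|B_i||B_j|}\Bigr).\]
By Markov's inequality, \eqref{eq:typical} fails with probability at most $e^{-2s}N^{-\sum_i|B_i|}$. Set $B_i=\emptyset$ for $i\notin I$ and sum over all families using \eqref{eq:count}.
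\end{proof}

When $H$ is very sparse, the factor $\log N$ in \eqref{eq:typical} is too large. Norin, Reed, Thomason and Wood \cite{NRTW} overcame this by blowing up a small random graph, and Wales \cite{Wales} did the same. The \textsl{blowup} $G_0(k)$ replaces each vertex of $G_0$ by an independent $k$-set and each edge by a complete bipartite graph. A \textsl{$k$-blobbing} in $G_0$ is a family $(B_v)_{v\in[t]}$ of non-empty vertex sets that covers each vertex at most $k$ times. A model of $H$ in $G_0(k)$ projects to a $k$-blobbing with $B_u\sim B_v$ for all $uv\in E(H)$.

We transfer typicality to blobbings by sampling, which requires no block structure.

\begin{lemma}\label{L:blob}
Let $d$ be a sufficiently large integer, let $\pi$ be an array on $[t]$ with entries at most $\min(1,d/t)$, and let $2t\leq x\leq t\sqrt{\log d}$. Then there are positive integers $N\leq d^5$ and $k\leq t$ with $x-t\leq kN<x$, and a graph $G_0$ on $N$ vertices satisfying \eqref{eq:density}, such that every $k$-blobbing in $G_0$ has
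\[\sum_{uv:\ B_u\nsim B_v}\pi_{uv}\geq\frac12\sum_{uv}\pi_{uv}q^{|B_u||B_v|}-x\log N-3t.\]
\end{lemma}

\begin{proof}
If $t\leq d^4$, take $k=1$ and $N=\ceil x-1$, and apply Lemma~\ref{L:typical} with $\phi=\pi$.

Otherwise let $N=d^4$, $k=\ceil{x/N}-1$ and $s=d+1$. To a sequence $\mathbf v=(v_1,\dotsc,v_s)\in[t]^s$ associate the array $\phi^{\mathbf v}_{ij}=(t/d)\pi_{v_iv_j}\in[0,1]$, where $\pi_{vv}=0$. By Lemma~\ref{L:typical} and Markov's inequality, with probability at least $1/2$ the graph $G(N,p)$ is $\phi^{\mathbf v}$-typical for all but a proportion $2e^{-s}$ of the sequences. Fix such a graph $G_0$ that also satisfies \eqref{eq:density}.

Take any $k$-blobbing, and choose $\mathbf v$ uniformly at random. Call $\mathbf v$ \textsl{exceptional} if $G_0$ is not $\phi^{\mathbf v}$-typical, or if $B_{v_i}\cap B_{v_j}\neq\emptyset$ for some $i\neq j$. For given $i\neq j$, these two sets meet with probability at most $N(k/t)^2\leq(\log d)/N$. So $\mathbf v$ is exceptional with probability at most
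\[2e^{-s}+\binom s2\frac{\log d}{d^4}\leq\frac1d.\]
If $\mathbf v$ is not exceptional, then \eqref{eq:typical} holds for $\phi^{\mathbf v}$ and the sets $B_{v_1},\dotsc,B_{v_s}$. If $\mathbf v$ is exceptional, it holds trivially once $\binom s2$ is subtracted from the right side.

For any symmetric function $g$ we have
\[\EE\sum_{i<j}\phi^{\mathbf v}_{ij}\,g(v_i,v_j)=\binom s2\cdot\frac td\cdot\frac2{t^2}\sum_{uv}\pi_{uv}g(u,v)=\frac st\sum_{uv}\pi_{uv}g(u,v).\]
Moreover $\EE\sum_i|B_{v_i}|\leq sx/t$ and $\binom s2/d=s/2$. Taking expectations in \eqref{eq:typical} and multiplying by $t/s$ proves the lemma.
\end{proof}

\section{Proofs of the lower bounds}\label{S:lower}

Put $\lambda=\sqrt{\log(1/(1-p_0))}=1.12\dotsc$, so that $\alpha=p_0/(2\lambda)$. Except in the proof of Theorem~\ref{T:complete}, we take $p=p_0$, and hence $q=e^{-\lambda^2}$.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
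The second inequality is Lemma~\ref{L:shift}. For the first, write $W'=W_{\log t}(H)$. We may assume $\alpha W'>2t$. Let $N=\ceil{(W'-2t)/\lambda}-1$, so that $1\leq N\leq t^2$, and let $G$ be an $H$-typical graph on $N$ vertices satisfying \eqref{eq:density}. Then
\[e(G)/|G|\geq\alpha(W'-2t)-3\geq\alpha W'-2t.\]

Suppose $(B_v)$ is a model of $H$ in $G$. For an integer $b\geq1$, apply \eqref{eq:typical} with $I=\{v:|B_v|\leq b\}$. The left side vanishes, so
\[\sum_{uv\in E(H),\ |B_u|,|B_v|\leq b}q^{|B_u||B_v|}\leq2tb\log N+4t\leq8bt\log t.\]
Let $w(v)=\lambda|B_v|+2$. If $\max(|B_u|,|B_v|)=b$, then $w(u)w(v)\geq\lambda^2|B_u||B_v|+2b+4$. Grouping the edges according to $b$ gives
\[\sum_{uv\in E(H)}e^{-w(u)w(v)}\leq t\log t\sum_{b\geq1}8be^{-2b-4}\leq t\log t.\]
So $w$ is $(\log t)$-admissible. But its total weight is at most $\lambda N+2t<W'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:bip}]
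Since $c(K_{s,t})\leq c(K^*_{s,t})$, the upper bounds follow from Theorem~\ref{T:main} and \eqref{eq:bipupper}. The lower bounds are trivial if $t$ is bounded or $s\leq t/\log t$. Otherwise let $M=\log(s+t)$. Then $\log(s/2M)\geq\log t-O(\log\log t)$, so \eqref{eq:biplower} gives $W_M(K_{s,t})\geq2\sqrt{st\log t}-O(t)$. Now apply Theorem~\ref{T:lower}.
\end{proof}

For complete graphs we gain a linear term from the fact that the sets of a model have integer sizes. A small change in $p$ makes the rounding as unfavourable as possible.

\begin{proof}[Proof of Theorem~\ref{T:complete}]
The upper bound follows from Theorem~\ref{T:main} and Lemma~\ref{L:shift}. For the lower bound, let $L=\log t-4\log\log t$ and $k=\floor{\sqrt L/\lambda}$. Define $p=1-q$ by $k^2\log(1/q)=L$. Then $p=p_0+O(1/k)$. Since $p_0$ is a stationary point of the smooth function in Definition~\ref{D:alpha},
\[\frac{pk}2=\frac{p\sqrt L}{2\sqrt{\log(1/q)}}=\bigl(\alpha-O(k^{-2})\bigr)\sqrt L=\alpha\sqrt{\log t}-o(1).\]
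Let $N=\floor{(k+1-1/k)t}$, and let $G$ be a $K_t$-typical graph on $N$ vertices satisfying \eqref{eq:density}. Then $e(G)/|G|\geq\alpha t\sqrt{\log t}+(p_0/2-o(1))t$, and $p_0/2>1/3$.

Suppose $(B_v)$ is a model of $K_t$ in $G$, and let $I=\{v:|B_v|\leq k\}$. From $(t-|I|)(k+1)\leq N$ we get $|I|\geq t/(k(k+1))\geq t/\log t$ for large $t$. As $q^{k^2}=(\log t)^4/t$, inequality \eqref{eq:typical} yields
\[\bigl(\tfrac14-o(1)\bigr)t(\log t)^2\leq\frac12\binom{|I|}2q^{k^2}\leq N\log N+2t=O\bigl(t(\log t)^{3/2}\bigr).\]
This is false for large $t$, so $G\not\succ K_t$.
\end{proof}

Theorems~\ref{T:blocks} and~\ref{T:inhom} both follow from the next statement.

\begin{theorem}\label{T:random}
Let $d$ be a sufficiently large integer and let $M=(\log d)^2$. Let $H$ be a random graph on $[t]$ with $\pi_{uv}=\PP(uv\in E(H))\leq d/t$ for all pairs $uv$. Suppose that every set $F$ of pairs satisfies
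\begin{equation}\label{eq:avoid}
\PP(E(H)\cap F=\emptyset)\leq\exp\Bigl(-\sum_{uv\in F}\pi_{uv}\Bigr).
\end{equation}
Then $c(H)\geq\alpha W_M(\pi)-3t$ with probability at least $1-e^{-t}$.
\end{theorem}

\begin{proof}
Let $x=W_M(\pi)/\lambda$, so that $\alpha W_M(\pi)=px/2$. Lemma~\ref{L:shift} gives $x\leq t\sqrt{\log d}$, and we may assume $x\geq2t$. Take $N$, $k$ and $G_0$ from Lemma~\ref{L:blob}, and let $G=G_0(k)$. Then
\[e(G)/|G|\geq pkN/2-2k\geq\alpha W_M(\pi)-3t.\]

For any $k$-blobbing, the weighting $w(v)=\lambda|B_v|$ has total weight less than $W_M(\pi)$. It is therefore not $M$-admissible, which means that $\sum_{uv}\pi_{uv}q^{|B_u||B_v|}>Mt$. By Lemma~\ref{L:blob} and \eqref{eq:avoid}, the probability that $B_u\sim B_v$ for all $uv\in E(H)$ is at most $\exp(3t+x\log N-Mt/2)$.

By \eqref{eq:count} there are at most $e^tN^x$ blobbings. Since $x\log N\leq5t(\log d)^{3/2}$ and $d$ is large,
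\[\PP(G\succ H)\leq\exp(4t+2x\log N-Mt/2)\leq e^{-t}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:blocks}]
Write $\gamma=\gamma(\parts,\admat)$. Note that $\gamma\leq1$, that $r\leq1/\epsilon$, and that
\[\sigma_i(t-1/\epsilon)\leq|P_i|\leq\sigma_i(t+1/\epsilon).\]
If $(\beta_i)$ attains $\gamma$, then putting weight $\beta_i\sqrt{\log d}$ on $P_i$ is $r^2$-admissible for every $H$ in the class. Lemma~\ref{L:shift} gives $W(H)\leq\gamma t\sqrt{\log d}+O_\epsilon(t)$, and the upper bound follows from Theorem~\ref{T:main}.

For the lower bound, choose $H$ uniformly from the class, which we may assume is non-empty. The edge sets belonging to different pairs of parts are independent, and each is a uniformly random set of prescribed size. So \eqref{eq:avoid} follows from \eqref{eq:maclaurin}. For large $d$, all edge probabilities are at most $d^2/t$. Hence Theorem~\ref{T:random} applies with $\ceil{d^2}$ in place of $d$, and with $M\leq5(\log d)^2$. It remains to estimate $W_M(\pi)$.

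Let $w$ be $M$-admissible for $\pi$, with average $x_i$ on $P_i$. Suppose $D_{ij}>0$. Apply Lemma~\ref{L:average} to the weights of a uniformly random pair of distinct vertices $u\in P_i$, $v\in P_j$. As $\floor{td^{D_{ij}}}\geq td^{D_{ij}}/2$, we obtain
\[(\sqrt{x_ix_j}+1)^2\geq D_{ij}\log d-\log(2M).\]
Put $\eta=\log(2M)/\sqrt{\epsilon\log d}$ if no entry of $\admat$ lies in $(0,\epsilon)$, and $\eta=\sqrt{\log(2M)}$ otherwise. In either case
\[\sqrt{(x_i+1+\eta)(x_j+1+\eta)}\geq\sqrt{x_ix_j}+1+\eta\geq\sqrt{D_{ij}\log d}.\]
So the numbers $\beta_i=(x_i+1+\eta)/\sqrt{\log d}$ satisfy the constraints defining $\gamma$, and $\sum_i\sigma_ix_i\geq\gamma\sqrt{\log d}-1-\eta$. It follows that
\[W_M(\pi)\geq\gamma t\sqrt{\log d}-\eta t-O_\epsilon(t).\]
Finally, $\eta=O_\epsilon(1)$ in the first case and $\eta=O(\sqrt{\log\log d})$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inhom}]
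The upper bound is Theorem~\ref{T:main}. For the lower bound we may round $d$ up to an integer. Let $\pi$ be the array of edge probabilities, and let $w$ attain $W(\pi)$. The sum $\Sigma=\sum_{uv\in E(H)}e^{-w(u)w(v)}$ has independent terms in $[0,1]$ and mean at most $t$. Hence $\EE\,e^\Sigma\leq e^{(e-1)t}$, and $\Sigma\leq3t$ with probability at least $1-e^{-t}$. In that event, two applications of Lemma~\ref{L:shift} with $M=(\log d)^2$ give
\[W(H)\leq W(\pi)+t\sqrt{\log3}\leq W_M(\pi)+O(t\sqrt{\log\log d}).\]
Independence implies \eqref{eq:avoid}, so Theorem~\ref{T:random} completes the proof.
\end{proof}

\end{document}
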